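\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathit{OPT}}

\title{\textbf{A Simple $O(1)$-Approximation for Dynamic Weighted Vertex Cover with Soft Capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei, Hon, Horn, Liao and Sadakane showed that a weighted vertex cover with soft capacities can be maintained deterministically under edge insertions and deletions, with approximation ratio about $36$ and $O(\log n/\epsilon)$ amortized update time. We give a short, self-contained proof of this theorem. Attaching one leaf per edge removes the capacities from the data structure, and one potential calculation pays for upward and downward level changes alike. The proof consists of three lemmas. It yields the ratio $13.5$ with $O(1)$ amortized update time for arbitrary costs, and it also applies to edges with non-uniform unsplittable demands.
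\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph on $n$ vertices, in which each vertex $v$ has a cost $c_v>0$ and an integer capacity $k_v\ge1$. A \emph{(soft) capacitated vertex cover} assigns each edge to one of its endpoints. If $\delta(v)$ is the set of edges assigned to $v$, then $x_v=\lceil|\delta(v)|/k_v\rceil$ copies of $v$ are bought, and the cover costs $\sum_v c_vx_v$. Let $\OPT$ denote the minimum cost. In the dynamic problem, $E$ starts empty and changes by one edge at a time, and the assignment and the numbers $x_v$ must be kept up to date.

\medskip\noindent
{\bf Prior work.}
Guha et al.~\cite{GHKO} introduced the static problem and gave a $2$-approximation. For dynamic vertex cover without capacities, Onak and Rubinfeld~\cite{OR} arranged the vertices in levels, and Bhattacharya, Henzinger and Italiano~\cite{BHI1,BHI2} developed a deterministic primal-dual version with logarithmic update time. Gupta et al.~\cite{GKKP} and Bhattacharya, Chakrabarty and Henzinger~\cite{BCH} achieved constant ratio in constant time. Bhattacharya and Kulkarni~\cite{BK} reduced the ratio to $2+\epsilon$ for unit costs; see~\cite{BHNW} for general costs.

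Wei et al.~\cite{WHHLS} extended the scheme of~\cite{BHI1,BHI2} to soft capacities. Theirs is the only earlier proof of the capacitated theorem that we know. It uses $O(\log(nC))$ levels, where $C$ is the ratio of the largest cost to the smallest, so its stated time bound presumes that $C$ is polynomial in $n$. Table~\ref{tab} lists the closest results.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
{\bf Vertex cover variant} & {\bf Ratio} & {\bf Amortized update time} & {\bf Reference}\\
\hline
unit costs & $2+\epsilon$ & $O(\log n/\epsilon^2)$ & \cite{BHI1}\\
unit costs & $2+\epsilon$ & $O(1/\epsilon^2)$ & \cite{BK}\\
weighted & $O(1)$ & $O(1)$ & \cite{GKKP}\\
weighted & $2+\epsilon$ & $O(1/\epsilon^3+(\log C)/\epsilon^2)$ & \cite{BHNW}\\
\hline
weighted, capacitated & $\approx36$ & $O(\log n/\epsilon)$ & \cite{WHHLS}\\
weighted, capacitated & $13.5$ & $O(1)$ & Theorem~\ref{main}\\
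\hline
\end{tabular}
\caption{Deterministic fully dynamic algorithms.}\label{tab}
\end{table}

\noindent
{\bf Our contribution.}
We prove the main theorem of~\cite{WHHLS} from scratch, with better bounds. The arXiv version of that paper uses fourteen lemmas, many with cases according to whether various degrees exceed a capacity. We use one lemma for the ratio and two for the time, and capacities do not occur in the latter two. In particular, we do not invoke any dynamic vertex cover algorithm as a black box. The argument also answers two questions in~\cite{WHHLS}, on constant update time and on non-uniform demands.

\subsection{Overview of our technique}

\noindent
{\bf Removing the capacities.}
Call $r_v=c_v/k_v$ the \emph{rate} of $v$. Up to a factor of two, using $v$ costs a fixed charge $c_v$ plus $r_v$ per assigned edge. Consider an edge $uv$ with $r_u\le r_v$. Paying $r_u$ for it is unavoidable. Beyond that, we must either buy $u$, or both buy $v$ and pay the higher rate. This is the same as covering two ordinary edges $uv$ and $uz$, where $z$ is a new leaf representing the higher rate. Both steps come from facility location: the linearization of soft capacities is used in~\cite{JV,MYZ}, and the leaf is a variant of the two-facility case of the covering formulation in~\cite{CNW,K}.

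\medskip\noindent
{\bf Paying for level changes.}
On the enlarged graph we run the level scheme of~\cite{BHI1}, with cost-dependent base levels as in~\cite{GKKP,BHNW} and with overweight vertices served first (compare~\cite{BCH}). Potentials that scale the deficit or surplus of a vertex by its level are known from~\cite{BHI1,BK,BHNW}. Our simplification is to measure both by the absolute distance to a single target weight. A moving vertex approaches its target by exactly the total amount by which it disturbs its neighbors, so the disturbance pays for itself. The target is placed so that vertices move up when they are near it and move down when they are far from it. This gives the one remaining term the right sign in both directions.

\section{Level Scheme and its Key Property}

For each edge $e=uv$ of $G$, name the endpoints so that $r_u\le r_v$, breaking a tie once, at insertion. Call $u$ the \emph{cheap end} and $v$ the \emph{dear end} of $e$. The graph $H$ is obtained from $G$ by adding, for each such $e$, a new \emph{leaf} $z_e$ of cost $c_{z_e}=r_v$ and the edge $uz_e$. The word ``leaf'' will refer only to these new vertices.

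Let $\beta=5/4$. The \emph{base level} of a vertex $v$ of $H$ is the integer $b_v$, possibly negative, with
\[
c_v\le\beta^{-b_v}<\beta c_v .
\]
A \emph{level scheme} gives each vertex $v$ of $H$ an integer level $\ell(v)\ge b_v$. The levels and weights of the edges of $H$, and the weights of its vertices, are then
\[
\ell(uv)=\max\{\ell(u),\ell(v)\},\qquad w(f)=\beta^{-\ell(f)},\qquad W_v=\sum_{f\ni v}w(f).
\]
Thus every edge $f$ incident to $v$ satisfies
\begin{equation}\label{edge}
w(f)\le\beta^{-\ell(v)}<\beta c_v .
\end{equation}

\begin{definition}
A vertex $v$ is \emph{heavy} if $W_v>5c_v$. It is \emph{light} if $W_v<c_v$ and $\ell(v)>b_v$. A level scheme is \emph{tight} if no vertex is heavy or light.
\end{definition}

A level scheme determines a capacitated vertex cover of $G$ by the following rule.
\begin{quote}
An edge $e$ with cheap end $u$ and dear end $v$ is assigned to $v$ if both $\ell(v)>\ell(u)$ and $\ell(z_e)>\ell(u)$. Otherwise it is assigned to $u$.
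\end{quote}

\begin{lemma}\label{ratio}
The cover determined by a tight level scheme costs at most $13.5\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $\delta^*$ be an optimal assignment and let $V^*=\{v\in V:\delta^*(v)\ne\emptyset\}$. Each $v\in V^*$ is bought at least $\max\{1,|\delta^*(v)|/k_v\}$ times, so
\begin{equation}\label{opt}
\sum_{v\in V^*}c_v\le\OPT
\qquad\text{and}\qquad
\sum_{v\in V}r_v|\delta^*(v)|\le\OPT .
\end{equation}

We first bound the total edge weight $w(H)$. No vertex is heavy, so the edges of $H$ that meet $V^*$ weigh at most $\sum_{v\in V^*}W_v\le5\,\OPT$. Any other edge has the form $uz_e$ with $u\notin V^*$. Then $\delta^*$ assigns $e$ to its dear end $v$, and $w(uz_e)<\beta c_{z_e}=\beta r_v$ by~\eqref{edge}. Hence~\eqref{opt} gives $w(H)\le(5+\beta)\OPT$.

Call a vertex $v$ of $H$ \emph{dominant} if it has an incident edge of level $\ell(v)$. Such a vertex has $W_v\ge c_v$: if $\ell(v)>b_v$, this holds because $v$ is not light, and if $\ell(v)=b_v$, that edge alone weighs at least $c_v$. So the dominant vertices have total cost at most $\sum_vW_v=2w(H)$. By the assignment rule, every vertex that receives an edge is dominant, and so is $z_e$ whenever $e$ goes to its dear end.

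Our cover costs at most
\[
\sum_{v\in V:\ \delta(v)\neq\emptyset}c_v\ +\ \sum_{v\in V}r_v|\delta(v)| .
\]
The edges assigned to their cheap ends contribute no more to the second sum than they do to the second sum in~\eqref{opt}, hence at most $\OPT$ in total. Each other edge $e$ contributes $c_{z_e}$. These terms and the terms of the first sum are the costs of distinct dominant vertices. The total is therefore at most $\OPT+2w(H)\le13.5\cdot\OPT$.
\end{proof}

\section{Maintaining a Tight Level Scheme Dynamically}

By Lemma~\ref{ratio}, the ratio is guaranteed by the following invariant.

\begin{invariant}\label{inv}
After each update has been processed, the level scheme on $H$ is tight.
\end{invariant}

As usual for level schemes, arithmetic on costs and weights takes unit time, and an edge to be deleted is given by a pointer. Preprocessing rounds the $2n$ numbers $c_v,r_v$ up to powers of $\beta$ and creates $O(n\log n)$ empty lists.

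\begin{theorem}\label{main}
A deterministic algorithm maintains a capacitated vertex cover of cost at most $13.5\cdot\OPT$, including its edge assignment, and processes any $t$ edge insertions and deletions, starting from the empty graph, in $O(t)$ total time.
\end{theorem}

\subsection{The algorithm: Inserting or deleting an edge}

Initially every vertex is at its base level. An update of an edge $e$ of $G$ amounts to two updates of $H$, namely of $e$ and of $uz_e$. We process them one after the other by Algorithm~\ref{alg}.

\begin{algorithm}[h]
\caption{Updating one edge of $H$}\label{alg}
\begin{algorithmic}[1]
\State Insert or delete the edge, and adjust the weights of its endpoints
\While{some vertex is heavy or light}
  \If{some vertex $v$ is heavy}
     \State $\ell(v)\gets\ell(v)+1$ \Comment{level up}
  \Else
     \State pick a light vertex $v$ and set $\ell(v)\gets\ell(v)-1$ \Comment{level down}
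  \EndIf
  \State Adjust the affected weights and assignments
\EndWhile
\end{algorithmic}
\end{algorithm}

We call line~1 the \emph{adjustment step} and each iteration of the loop a \emph{move}. No vertex goes below its base level, and Invariant~\ref{inv} holds when the loop ends. By~\eqref{edge}, a leaf is never heavy, so it stays at its base level. The algorithm creates and discards $z_e$ together with $e$. In the analysis we fix the $t$ updates and regard all their leaves as present throughout, isolated when not in use.

\subsection{Time complexity}

Serving heavy vertices first keeps the weights bounded even inside the loop.

\begin{lemma}\label{cap}
At all times, $W_v\le\frac{25}{4}c_v$ for every vertex $v$.
\end{lemma}

\begin{proof}
Only an insertion or a level down can increase $W_v$, and both occur only when no vertex is heavy. An insertion adds less than $\beta c_v$, by~\eqref{edge}. A level down multiplies each edge weight by at most $\beta$. Finally, $5+\beta=5\beta=\frac{25}{4}$.
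\end{proof}

Define the \emph{size} of a move of $v$ between levels $i$ and $i+1$, in either direction, to be $\beta^ic_v$. We bound the total size of all moves using the potential
\[
B=2|E(H)|+\sum_{v\in V(H)}\beta^{\ell(v)}g_v,
\qquad\text{where}\qquad
g_v=|W_v-4c_v|-\tfrac52c_v .
\]

\begin{lemma}\label{pot}
\emph{(a)} The potential never falls below its initial value.
\emph{(b)} An adjustment step increases it by at most $4$.
\emph{(c)} A move of size $s$ decreases it by at least $s/16$.
\end{lemma}

\begin{proof}
(a) We have $g_v\ge\frac32c_v-W_v$, and $\sum_v\beta^{\ell(v)}W_v\le2|E(H)|$ by~\eqref{edge}. Hence $B\ge\frac32\sum_v\beta^{\ell(v)}c_v\ge\frac32\sum_v\beta^{b_v}c_v$, which is the initial value.

(b) The term $2|E(H)|$ changes by $2$. For each endpoint $v$ of the updated edge $f$, the term of $v$ changes by at most $\beta^{\ell(v)}w(f)\le1$.

(c) Let $v$ move between levels $i$ and $i+1$, and let $\Delta$ be the absolute change in $W_v$. The edges that change weight are those joining $v$ to neighbors of level at most $i$, and they all change in the same direction. So the absolute changes in the weights of these neighbors sum to $\Delta$, and their terms in $B$ increase by at most $\beta^i\Delta$ in total.

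The move takes $W_v$ toward $4c_v$ without passing it. Indeed, a level up leaves $W_v>5c_v/\beta=4c_v$, and a level down leaves $W_v<\beta c_v$. So $g_v$ decreases by exactly $\Delta$. Let $g$ be the value of $g_v$ when $v$ is at the upper level $i+1$, that is, after a level up or before a level down. The change in $B$ is at most
\begin{align*}
\beta^i\Delta+\beta^{i+1}g-\beta^i(g+\Delta)&=+\tfrac14\beta^ig &&\text{for a level up,}\\
\beta^i\Delta+\beta^i(g-\Delta)-\beta^{i+1}g&=-\tfrac14\beta^ig &&\text{for a level down.}
\end{align*}
After a level up, $4c_v<W_v\le\frac{25}{4}c_v$ by Lemma~\ref{cap}, so $g\le-c_v/4$. Before a level down, $W_v<c_v$, so $g>c_v/2$. In both cases $B$ decreases by at least $\beta^ic_v/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The $t$ updates of $G$ cause at most $2t$ adjustment steps. By Lemma~\ref{pot}, at any point of the execution the moves made so far have total size at most $16\cdot4\cdot2t=128t$. Every move has size at least $\beta^{b_v}c_v>4/5$. Hence the loop always ends, and Lemma~\ref{ratio} gives the ratio. It remains to implement an adjustment step in $O(1)$ time and a move of size $s$ in $O(s)$ time, which we do with lists as in~\cite{BHI1}.

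A vertex $v\in V$ has degree less than $2n$ in $H$. If it is heavy at level $i$, then $2n\beta^{-i}>5c_v>4\beta^{-b_v}$, so $\beta^{i+1-b_v}<n$. Its level therefore stays in $[b_v,\,b_v+\log_\beta n]$. For each integer $j$ in this range, $v$ keeps a doubly linked list of its incident edges of level $j$, and these lists are held in an array. Edges above the range count toward $W_v$ but are not listed at $v$. We also store $\ell(v)$, $\beta^{-\ell(v)}$, $W_v$, $\delta(v)$, $|\delta(v)|$ and $x_v$, and lists of the heavy and the light vertices. All items have pointers to their list positions. Thus one edge of $H$ can be inserted, deleted or refreshed in $O(1)$ time. This includes updating the data of its endpoints and the assignment of the corresponding edge of $G$.

When $v$ moves between levels $i$ and $i+1$, we refresh the edges in its lists $i$ and $i+1$. Any other edge at $v$ leads to a vertex of level at least $i+2$, so neither its weight nor the comparison between the levels of its endpoints changes. Each refreshed edge weighs at least $\beta^{-(i+1)}$, so by Lemma~\ref{cap} there are at most $\beta^{i+1}W_v\le\frac{25}{4}\beta s$ of them. The move takes $O(1+s)=O(s)$ time.
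\end{proof}

\subsection{Summary and extensions}

Theorem~\ref{main} implies the main theorem of~\cite{WHHLS} for every $0<\epsilon<1$, with no assumption on the range of the costs.

The same proof covers the model of~\cite{WHHLS} with non-uniform unsplittable demands. There, each edge $e$ has a demand $d_e>0$ that goes entirely to one endpoint, and $x_v=\lceil\sum_{e\in\delta(v)}d_e/k_v\rceil$. Give the leaf $z_e$ the cost $d_er_v$, where $v$ is the dear end of $e$. In the proof of Lemma~\ref{ratio}, replace $|\delta(v)|$ and $|\delta^*(v)|$ by the corresponding total demands, so that an edge $e$ assigned to $v$ contributes $d_er_v$ in place of $r_v$. The time analysis is unchanged, since it allows arbitrary leaf costs. We obtain the ratio $13.5$ with $O(1)$ amortized update time, plus one rounding of $d_er_v$ to a power of $\beta$ per insertion.

\section{Concluding Remarks}

Up to a constant factor, soft capacities can be expressed by leaves, and the resulting vertex cover instance can be maintained by a level scheme with a short analysis. We chose the constants to keep the arithmetic easy. We have not treated the two side results of~\cite{WHHLS} on hypergraphs and on the ratio $2+\epsilon$ without capacities. It would be interesting to approach the static ratio $2$ of~\cite{GHKO} in constant amortized time. Since the linearization alone can lose a factor of two, this seems to require a different treatment of the capacities.

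\end{document}
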